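\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\mm}{\mathcal M}
\newcommand{\mk}{\mathcal K}
\newcommand{\mo}{\mathcal O}
\newcommand{\fX}{\mathfrak X}

\title[Global solutions to the compressible NS--BGK model]{Global well-posedness and self-similar cooling for the compressible Navier--Stokes--BGK model in Sobolev spaces with polynomial weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks

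\begin{abstract}
We consider a spray described by the BGK equation and the compressible Navier--Stokes equations on the three-dimensional torus, with a drag force proportional to the fluid density. Regular solutions were known to exist for a short time, for data having an exponential velocity weight and a pointwise lower bound in phase space. We first prove local well-posedness with a polynomial weight and a lower bound on the macroscopic densities only. We then prove that the solution is global near every monokinetic equilibrium with a regular positive density profile, and near every regular spatially homogeneous state. The particle mass need not be small. The fluid relaxes exponentially, the particle temperature is exactly of order $e^{-2t}$, and the rescaled distribution converges to a local Maxwellian.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In a moderately thick spray the droplets occupy a negligible volume, but they collide with each other and exchange momentum with the surrounding gas. When the collisions are modeled by BGK relaxation, one obtains the Navier--Stokes--BGK (NS--BGK) system
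\begin{equation}\label{sys}
\begin{aligned}
&\pa_t f+v\cdot\nabla f+\nabla_v\cdot(\rho(u-v)f)=\nu(\rho_f)(\mm(f)-f),\\
&\pa_t\rho+\nabla\cdot(\rho u)=0,\\
&\pa_t(\rho u)+\nabla\cdot(\rho u\otimes u)+\nabla p(\rho)-\mu\Delta u=\rho\int_{\R^3}(v-u)f\,dv,
\end{aligned}
\end{equation}
with initial data $(f_0,\rho_0,u_0)$. Here $x\in\T^3=\R^3/\mathbb Z^3$, $v\in\R^3$, $f$ is the particle distribution, and $\rho,u$ are the fluid density and velocity. The local Maxwellian is
\[
\mm(f)=\frac{\rho_f}{(2\pi T_f)^{3/2}}e^{-\frac{|v-u_f|^2}{2T_f}},\qquad
(\rho_f,\ \rho_fu_f,\ 3\rho_fT_f)=\int_{\R^3}(1,\ v,\ |v-u_f|^2)f\,dv.
\]
We assume that $\mu>0$ and that $p,\nu\in C^\infty(0,\infty)$ satisfy $p'>0$ and $\nu>0$. This covers $p=\rho^\gamma$ with $\gamma\ge1$, and $\nu=\rho_f^\alpha$ with any real $\alpha$.

For collisionless sprays, local classical solutions of the Euler--Vlasov system go back to \cite{BD}. Convergence to a monokinetic state for the incompressible Vlasov--Navier--Stokes system on the torus is proved in \cite{HMM}; see \cite{BEH,DS} for recent developments. For compressible fluids, a conditional relaxation estimate is given in \cite{C16}, the one-dimensional problem is solved in \cite{LS}, and the pressureless Euler/Navier--Stokes system is treated in \cite{CK}. Weak solutions and relaxation for a locally averaged drag are studied in \cite{CS}. If a Fokker--Planck term is added, there is a stationary Maxwellian, and global solutions near it are known also for density-dependent drag \cite{LMW,LNW}.

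Much less is known in the presence of nonlinear collisions. Local solutions of the Euler--Vlasov--Boltzmann system are constructed in \cite{M}. For the BGK equation coupled to an incompressible fluid, global weak solutions are obtained in \cite{CY} and local strong solutions in \cite{CLY}. The work closest to ours is that of Choi and Jung \cite{CJ}. Their Theorem 1.1 gives a unique local solution of \eqref{sys} when $\rho_0,u_0\in H^3$, $\inf\rho_0>0$, and
\begin{equation}\label{CJdata}
\sum_{i\le2}\|e^{\la v\ra^k}\nabla_{x,v}^if_0\|_{L^2}<\infty,\qquad
f_0\ge \e_1e^{-(1+a)\la v\ra^k},
\end{equation}
for some $k\in(1,2)$ and $a,\e_1>0$, where $\la v\ra=(1+|v|^2)^{1/2}$. They also observe that a modulated energy decays exponentially, provided that a global solution exists and satisfies certain uniform bounds.

In this paper we replace \eqref{CJdata} by a polynomial weight and the condition $\inf\rho_{f_0}>0$. We then construct global solutions and determine their asymptotic profile. We know of no earlier global existence result for regular solutions of \eqref{sys}.

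\subsection{Difficulties and comparison with earlier results}

The first difficulty is the term $\nabla\rho\,(v\cdot\nabla_vf)$, which appears when the kinetic equation is differentiated in $x$ and which costs one power of $|v|$. It is handled by compact velocity support in \cite{BD} and \cite[Section 10]{EH}, but collisions destroy compact support. In \cite{CJ} it is absorbed by the dissipation that the drag produces on an exponential weight. As noted there, that method does not apply to polynomial weights.

The second difficulty is that \eqref{sys} has no nontrivial Maxwellian equilibrium. The drag drives $T_f$ to zero, so $f$ concentrates and $\mm(f)$ becomes singular. The perturbation theory of the BGK equation \cite{Y} is therefore unavailable. Moreover, estimating the gain term by its size, as in \cite{CJ,PP}, allows exponential growth at a rate that can exceed the decay rate of the fluid.

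\subsection{Outline of the strategy}

A direct use of Gr\"onwall's lemma bounds the derivative of the characteristic flow by a quantity growing faster than any power of $|v|$. We show that this derivative is in fact $O(\la v\ra)$, by a cancellation that uses the time derivatives of $\rho$ and $\rho u$ (Lemma \ref{L:flow}). Linear transport thus loses only a fixed number of weights. This loss does not accumulate in the iteration, since the gain term is Gaussian and depends on $f$ only through five moments.

For large times we write $v=U(t,x)+\sigma e^{-t}w$, where $U$ solves the pressureless equation with drag. Velocity rescalings of this type are familiar for granular and flocking models \cite{FR,RT}. In the variables $(x,w)$ all transport coefficients are small and decay exponentially, while the collision operator is unchanged. It then suffices to show that the top derivatives of the moments grow at an arbitrarily small exponential rate. For this we use the weight $(\mm+\eta\la w\ra^{-8})^{-1}$. It grows polynomially, and it makes the linearized BGK operator dissipative up to an error $O(\eta)$ (Lemma \ref{L:proj}). The general idea of transferring dissipativity from Gaussian to polynomial weights is developed, by a different method, in \cite{GMM}. Our fluid estimates follow the energy method of \cite{MN}; compare \cite{C16,CK}.

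\subsection{Main results}

We write $\nabla=\nabla_x$, $\pa^\beta=\pa_x^\beta$ and $z=(x,v)$. For an integer $s\ge0$ and $q\ge0$, let $H^s_q$ be the space with norm
\[
\|h\|_{s,q}^2:=\sum_{i\le s}\|\la v\ra^q\nabla_z^ih\|_{L^2(\T^3\times\R^3)}^2.
\]
Set $m[h]=(\rho_h,j_h,e_h):=\int(1,v,|v|^2)h\,dv$, so that $\|m[h]\|_{H^s}\le C\|h\|_{s,4}$. Moments with positive density and temperature form the open convex set
\[
\mo:=\{(\varrho,j,e)\in\R\times\R^3\times\R:\ \varrho>0,\ \varrho e>|j|^2\}.
\]
For $m\in\mo$, let $M(m)$ be the Maxwellian with moments $m$, so that $\mm(f)=M(m[f])$. We write $\nu(m)$ for $\nu$ evaluated at the first component of $m$. All constants may depend on $s,\mu,p,\nu$.

\begin{definition}
Let $s\ge2$ be an integer. A regular solution on $[0,T]$ is a distributional solution of \eqref{sys} with $f\ge0$, $\rho>0$, $\rho_f>0$, and
\[
f\in C([0,T];H^s_5),\quad \rho\in C([0,T];H^{s+1}),\quad u\in C([0,T];H^{s+1})\cap L^2(0,T;H^{s+2}).
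\]
\end{definition}

\begin{theorem}\label{T1}
Let $s\ge2$, $\ell_s:=s(s+3)$ and $N\ge1$. There is $T=T(N)>0$ such that, if
\begin{itemize}
\item[(i)] $\|f_0\|_{s,5+\ell_s}+\|(\rho_0,u_0)\|_{H^{s+1}}\le N$,
\item[(ii)] $f_0\ge0$, $\rho_0\ge1/N$ and $\rho_{f_0}\ge1/N$,
\end{itemize}
then \eqref{sys} has a unique regular solution on $[0,T]$. If $f_0\in H^s_{q+\ell_s}$ with $q\ge5$, then $f$ is continuous in $H^s_q$ as long as the solution exists. The solution extends beyond a finite time $T_*$ provided that, on $[0,T_*)$, $m[f]$ stays in a compact subset of $\mo$ and
\begin{equation}\label{crit}
\sup_{t<T_*}\big(\|(\rho,u)\|_{H^{s+1}}+\|1/\rho\|_{L^\infty}+\|m[f]\|_{H^s}\big)<\infty.
\end{equation}
\end{theorem}

For the global results we normalize the fluid mass and the total momentum, both of which are conserved:
\begin{equation}\label{norm}
\int\rho_0\,dx=1,\qquad \int(\rho_0u_0+j_{f_0})\,dx=0.
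\end{equation}
Given $\sigma>0$ and a vector field $U_0$, we associate with a solution the functions $U$, $r$ and $g$ defined by
\begin{equation}\label{resc}
\begin{gathered}
\pa_tU+U\cdot\nabla U=\rho(u-U),\quad U(0)=U_0,\\
r(t):=\sigma e^{-t},\qquad g(t,x,w):=r^3f(t,x,U(t,x)+rw).
\end{gathered}
\end{equation}

\begin{theorem}\label{T2}
Let $s\ge3$, $q_s:=4s^2+6s+5$ and $N\ge1$. There are $\e_0,\lambda_0,C>0$, depending on $N$, with the following property. Suppose that \eqref{norm} holds and that
\[
f_0(x,v)=\sigma^{-3}g_0\Big(x,\frac{v-U_0(x)}{\sigma}\Big),\qquad\sigma>0,
\]
where
\begin{itemize}
\item[(i)] $g_0\ge0$, $\|g_0\|_{s,q_s}\le N$ and $\rho_{g_0}\ge1/N$,
\item[(ii)] $\e:=\sigma+\|(\rho_0-1,u_0,U_0)\|_{H^{s+1}}\le\e_0$.
\end{itemize}
Then \eqref{sys} has a unique regular solution on $[0,\infty)$, the field $U$ is global, and
\begin{gather}
\|(\rho-1,u,U)(t)\|_{H^{s+1}}+\|u_f(t)\|_{H^{s-1}}\le C\e e^{-\lambda_0t},\label{res1}\\
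C^{-1}\le\rho_f(t,x)\le C,\qquad C^{-1}\sigma^2e^{-2t}\le T_f(t,x)\le C\sigma^2e^{-2t}.\label{res2}
\end{gather}
Moreover, there is $m_\infty\in H^{s-1}(\T^3;\mo)$ such that
\begin{equation}\label{res3}
\|g(t)-M(m_\infty)\|_{s-1,4}\le Ce^{-\lambda_0t},\qquad \|m_\infty-m[g_0]\|_{H^{s-1}}\le C\e.
\end{equation}
\end{theorem}

The profile $g_0$ may be large, far from Maxwellian and far from homogeneous. Thus Theorem \ref{T2} is a stability result for the equilibria $(\varrho(x)\delta_{v=0},1,0)$, where $\varrho\in H^s$ is an arbitrary positive function. In our last result, the temperature and the relative velocity of the two phases are arbitrary.

\begin{theorem}\label{T3}
Let $s\ge3$ and $q_s':=q_s+\ell_s$. Let $F=F(v)\in H^{s+1}_{q_s'+1}$ be nonnegative and not identically zero, and put $\bar u_0:=-j_F$. There is $\e_F>0$ such that, if $f_0\ge0$, \eqref{norm} holds, and
\[
\|f_0-F\|_{s,q_s'}+\|(\rho_0-1,u_0-\bar u_0)\|_{H^{s+1}}\le\e_F,
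\]
then \eqref{sys} has a unique regular solution on $[0,\infty)$. At a time $t_0=t_0(F)$ this solution satisfies the hypotheses of Theorem \ref{T2}. Hence \eqref{res1}--\eqref{res3} hold with $t_0$ as the initial time.
\end{theorem}

\begin{remark}
For $s=2$, Theorem \ref{T1} requires $f_0\in H^2_{15}$ and $\rho_0,u_0\in H^3$. It covers all data of \cite[Theorem 1.1]{CJ}, and by uniqueness it gives the same solution for them. It also covers algebraic tails and compact velocity support, both of which are excluded by \eqref{CJdata}. The global results need one more derivative, because their proof uses $\nabla^2U\in L^\infty$. We have not optimized the weights.
\end{remark}

\begin{remark}
The normalization \eqref{norm} is no restriction. A Galilean transformation removes the total momentum. If $\rho_c=\int\rho_0\,dx$, then the variables $\rho_ct$, $v/\rho_c$, $\rho_c^2f$, $\rho/\rho_c$, $u/\rho_c$ satisfy \eqref{sys} with new admissible $\mu,p,\nu$. In the original variables $T_f$ is of order $e^{-2\rho_ct}$. Note also that \eqref{res1}--\eqref{res2} give the uniform bounds assumed in the conditional decay estimate of \cite{CJ}.
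\end{remark}

\subsection{Organization of the paper}
Section \ref{S2} contains the estimates for Maxwellians and for linear transport. Approximate solutions are built in Section \ref{S3}, and Theorem \ref{T1} is proved in Section \ref{S4}. Sections \ref{S5} and \ref{S6} contain the proofs of Theorems \ref{T2} and \ref{T3}. Two longer computations are placed in the appendices.

\section{Preliminaries}\label{S2}

We use the following standard inequalities on $\T^3$:
\begin{align}
&\|\phi\psi\|_{H^i}\le C\|\phi\|_{H^k}\|\psi\|_{H^i}\qquad(k\ge2,\ 0\le i\le k),\label{prod}\\
&\|[\pa^\beta,\phi]\psi\|_{L^2}\le C\|\phi\|_{H^k}\|\psi\|_{H^{k-1}}\qquad(k\ge3,\ |\beta|\le k),\label{comm}\\
&\|\phi\psi\|_{L^2}\le C\|\phi\|_{H^1}\|\psi\|_{L^2}^{1/2}\|\psi\|_{H^1}^{1/2},\qquad
\|\psi\|_{L^\infty}\le C\|\psi\|_{H^1}^{1/2}\|\psi\|_{H^2}^{1/2}.\label{interp}
\end{align}
We also use Moser's estimate $\|\Phi(\psi)\|_{H^k}\le C\|\Phi\|_{C^k(\mk)}(1+\|\psi\|_{H^k})$, for $\psi$ with values in a compact set $\mk$ and $C=C(k,\mk)$; see \cite{Maj}. For functions of $(x,v)$, these inequalities are applied at fixed $v$ and then integrated in $v$.

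The first lemma is a form of \cite[Lemma 2.3]{CJ}, which in turn adapts an estimate of \cite{PP}.

\begin{lemma}\label{L:comp}
For $N\ge1$ there are a compact convex set $\mk_N\subset\mo$ and $d_N\in(0,1]$ with the following property. If $h\ge0$, $\|h\|_{2,4}\le N$ and $\rho_h\ge1/N$, then every $m$ with $\|m-m[h]\|_{L^\infty}\le d_N$ takes its values in $\mk_N$.
\end{lemma}

\begin{proof}
Sobolev's inequality gives $|m[h](x)|+\|h(x,\cdot)\|_{L^2}\le CN$. Splitting the integral at $|v-u_h|=R$, we get $\rho_h\le3\rho_hT_hR^{-2}+CNR^{3/2}$. The choice $R^2=6T_h$ yields $\rho_h\le CNT_h^{3/4}$. Hence $m[h]$ lies in a compact subset of $\mo$ determined by $N$. We take a small closed neighborhood of its convex hull.
\end{proof}

\begin{lemma}\label{L:max}
Let $\mk\subset\mo$ be compact and convex, and let $m,m':\T^3\to\mk$. Let $\Phi$ be one of $M$, $DM$, $\nu M$. For $k\ge2$, $0\le i\le k$ and $q\ge0$,
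\begin{align}
\|\Phi(m)\|_{k,q}+\|\nu(m)\|_{H^k}&\le C(1+\|m\|_{H^k}),\label{max1}\\
\|\Phi(m)-\Phi(m')\|_{i,q}+\|\nu(m)-\nu(m')\|_{H^i}&\le C(1+\|(m,m')\|_{H^k})\|m-m'\|_{H^i},\label{max2}
\end{align}
where $C=C(\mk,k,q)$. If $|\beta|=s\ge3$ and $\|m\|_{H^{s-1}}\le L$, then
\begin{equation}\label{max3}
\|\pa^\beta M(m)-DM(m)\pa^\beta m\|_{0,4}\le C(\mk,L)\big(1+\|m\|_{H^s}^{1/2}\big).
\end{equation}
\end{lemma}

\begin{proof}
On $\mk\times\R^3$, every derivative of $\Phi$ in $(m,v)$ is bounded by $Ce^{-c|v|^2}$. Thus Moser's estimate gives \eqref{max1}. The mean value formula and \eqref{prod} then give \eqref{max2}.

The function in \eqref{max3} is bounded by $Ce^{-c|v|^2}$ times a sum of products $\prod_i|\pa^{\beta_i}m|$, with $1\le|\beta_i|\le s-1$ and $\sum_i|\beta_i|=s$. If one factor has order $s-1$, then \eqref{interp} bounds the product in $L^2$ by $CL^{3/2}\|m\|_{H^s}^{1/2}$. Otherwise at most three factors have order $s-2$, and these are bounded in $L^6$ by $CL$. The remaining factors are bounded in $L^\infty$ by $CL$.
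\end{proof}

Next we show that the linearized BGK operator is almost dissipative for a suitable weight of polynomial growth.

\begin{lemma}\label{L:proj}
Let $\mk\subset\mo$ be compact. For $m\in\mk$ and $\eta>0$, set
\[
Ph:=DM(m)\,m[h],\qquad\Omega:=M(m)+\eta\la v\ra^{-8}.
\]
There is $C_0=C_0(\mk)$, independent of $\eta$, such that
\[
2\int_{\R^3}\frac{(Ph-h)h}{\Omega}\,dv\le C_0\eta\int_{\R^3}\frac{h^2}{\Omega}\,dv\qquad\text{whenever }\la v\ra^4h\in L^2(\R^3).
\]
\end{lemma}

\begin{proof}
Let $\mathcal V=\operatorname{span}\{1,v_1,v_2,v_3,|v|^2\}$. Since $\log M(m)\in\mathcal V$, we have $Ph=M\psi$ for some $\psi\in\mathcal V$. Differentiating $m[M(m)]=m$ gives $m[Ph]=m[h]$, and hence $\int M\psi^2=\int h\psi$. As $\mathcal V$ is finite dimensional, $\int\la v\ra^{-8}\psi^2\le C_0\int M\psi^2$ uniformly in $m\in\mk$. Therefore
\[
\Big(\int M\psi^2\Big)^2\le\int\frac{h^2}{\Omega}\int\Omega\psi^2\le(1+C_0\eta)\int\frac{h^2}{\Omega}\int M\psi^2.
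\]
It follows that $\int(Ph)^2/\Omega\le\int M\psi^2\le(1+C_0\eta)\int h^2/\Omega$. We conclude by using $2(Ph-h)h\le(Ph)^2-h^2$.
\end{proof}

We turn to the characteristics. The flow of a vector field $B(t,z)$ is denoted by $Z(t;\tau,z)=(X,V)(t;\tau,z)$, with $Z(\tau;\tau,z)=z$.

\begin{lemma}\label{L:flow}
Let $B=(v,J-\rho v)$, where $\rho,J\in C([0,T];C^1(\T^3))$ and $\pa_t(\rho,J)\in L^1(0,T;C(\T^3))$. Suppose that
\[
\sup_{t\le T}\|(\rho,J)\|_{L^\infty}+\int_0^T\big(\|(\rho-1,J)\|_{L^\infty}+\|\nabla_{t,x}(\rho,J)\|_{L^\infty}\big)\,dt\le\Theta.
\]
Then, for all $t,\tau\in[0,T]$,
\[
|\nabla_zZ(t;\tau,z)|\le C(\Theta)\,e^{|t-\tau|}\la V(t;\tau,z)\ra.
\]
\end{lemma}

\begin{proof}
Along a fixed characteristic, let $\pi=(\xi,\zeta)\in\R^3\times\R^3$ solve the adjoint equation $\pi'=-(DB)^{\mathsf T}\pi$. Then $\pi(\tau)=DZ(t;\tau,z)^{\mathsf T}\pi(t)$. Introduce two further unknowns,
\[
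y_1:=V\cdot\zeta,\qquad y_2:=B\cdot\pi=V\cdot\xi+(J-\rho V)\cdot\zeta.
\]
In the derivative of $B\cdot\pi$ the terms containing $DB$ cancel, so $y_2'=\pa_tB\cdot\pi$. Also $y_1'=J\cdot\zeta-V\cdot\xi$. Thus $y=(\xi,\zeta,y_1,y_2)$ solves
\begin{align*}
\xi_i'&=-\pa_iJ\cdot\zeta+y_1\pa_i\rho,&\zeta'&=-\xi+\rho\zeta,\\
y_1'&=2J\cdot\zeta-\rho y_1-y_2,&y_2'&=\pa_tJ\cdot\zeta-y_1\pa_t\rho.
\end{align*}
The velocity $V$ does not appear in the coefficients. For $(\rho,J)=(1,0)$ the system is $\xi'=0$, $\zeta'=\zeta-\xi$, $y_1'=-y_1-y_2$, $y_2'=0$, and its propagator is bounded by $Ce^{|t-\tau|}$. The general coefficient matrix differs from this one by at most $C\Theta$ in $L^1(0,T)$. Duhamel's formula and Gr\"onwall's lemma give
\[
|\pi(\tau)|\le|y(\tau)|\le C(\Theta)e^{|t-\tau|}|y(t)|\le C(\Theta)e^{|t-\tau|}\la V(t)\ra|\pi(t)|.
\]
Since $\pi(t)$ is arbitrary, the lemma follows.
\end{proof}

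A polynomial bound on the flow yields Sobolev estimates with a fixed loss of weight. The proof is given in Appendix \ref{AppA}.

\begin{lemma}\label{L:trans}
Let $s\ge2$, $s_*:=\max\{s,3\}$, $c=c(t,x)\in L^1(0,T;H^s)$, and
\[
B=\big(b_0(t,x)+b_1(t)v,\ b_2(t,x)+b_3(t,x)v\big),\qquad b:=(b_0,b_1,b_2,b_3).
\]
Suppose that, for some $\Lambda,l\ge0$ and all $t,\tau\in[0,T]$,
\[
\int_0^T\big(\|b\|_{H^{s_*}}+\|\min\{c,0\}\|_{L^\infty}\big)\,dt\le\Lambda,\qquad|\nabla_zZ(t;\tau,z)|\le\Lambda\la v\ra^l.
\]
Let $S(t,\tau)$, $\tau\le t$, be the solution operator of $\pa_th+B\cdot\nabla_zh+ch=0$, and put $\ell:=ls(s+1)+2s$. Then for $q\ge0$,
\begin{align}
\|S(t,\tau)h\|_{0,q}&\le C\|h\|_{0,q},\label{tr0}\\
\|S(t,\tau)h\|_{s,q}&\le C\Big(1+\int_0^T\|c\|_{H^s}\,dt\Big)^{2s}\|h\|_{s,q+\ell},\label{tr1}
\end{align}
where $C=C(\Lambda,l,q)$ is independent of $T$. For $h\in H^s_{q+\ell}$, the map $t\mapsto S(t,\tau)h$ is continuous in $H^s_q$.
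\end{lemma}

On a bounded time interval, Lemma \ref{L:flow} lets us take $l=1$ for the field $(v,\rho(u-v))$, because $\la V\ra\le C\la v\ra$. The loss is then $\ell=\ell_s$.

\section{Approximate solutions \& uniform bounds}\label{S3}

Assume the hypotheses of Theorem \ref{T1}. Starting from $u^0=e^{t\Delta}u_0$ and $f^0=f_0$, we set $m^n=m[f^n]$ and solve successively
\begin{equation}\label{iter}
\begin{aligned}
&\pa_t\rho^{n+1}+\nabla\cdot(\rho^{n+1}u^n)=0,\\
&\pa_tu^{n+1}-\frac{\mu}{\rho^{n+1}}\Delta u^{n+1}=G^n:=-u^n\cdot\nabla u^n-\frac{\nabla p(\rho^{n+1})}{\rho^{n+1}}+j_{f^n}-\rho_{f^n}u^n,\\
&\pa_tf^{n+1}+v\cdot\nabla f^{n+1}+\nabla_v\cdot(\rho^{n+1}(u^n-v)f^{n+1})+\nu(m^n)f^{n+1}=(\nu M)(m^n),
\end{aligned}
\end{equation}
with data $(\rho_0,u_0,f_0)$. We write
\[
\|u\|_{\mathcal U}:=\|u\|_{C([0,T];H^{s+1})}+\|u\|_{L^2(0,T;H^{s+2})}+\|\pa_tu\|_{L^2(0,T;H^s)}.
\]

\begin{proposition}\label{P:unif}
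There are $R,T,C>0$, depending only on $N$, such that for all $n$ and all $t\le T$,
\begin{gather}
\|u^n\|_{\mathcal U}\le R,\qquad\|m^n\|_{H^s}\le R,\qquad\|m^n-m[f_0]\|_{L^\infty}\le d_N,\label{ind}\\
f^{n+1}\ge0,\qquad\|f^{n+1}\|_{s,5}+\|\rho^{n+1}\|_{H^{s+1}}+\|1/\rho^{n+1}\|_{L^\infty}\le C.\notag
\end{gather}
\end{proposition}

\begin{proof}
Let $R\ge1$ and $R^4T\le1$. For large $R$, \eqref{ind} holds when $n=0$. Assume it for some $n$. In this proof $C$ depends on $N$ but not on $R$.

\medskip\noindent$\bullet$ (Step A: The fluid) We have $\int_0^T\|u^n\|_{H^{s+2}}\,dt\le1$. The usual estimates for the continuity equation give
\[
\|\rho^{n+1}\|_{H^{s+1}}+\|1/\rho^{n+1}\|_{L^\infty}\le C,\qquad\|\pa_t\rho^{n+1}\|_{H^s}\le CR.
\]
Hence $\|G^n\|_{H^s}\le CR^2$, and the second equation of \eqref{iter} is uniformly parabolic. By \eqref{comm} with $k=s+1$,
\begin{equation}\label{parab}
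\frac d{dt}\|u^{n+1}\|_{H^{s+1}}^2+C^{-1}\|u^{n+1}\|_{H^{s+2}}^2\le C\|u^{n+1}\|_{H^{s+1}}^2+C\|G^n\|_{H^s}^2.
\end{equation}
Reading $\pa_tu^{n+1}$ from the equation, we obtain $\|u^{n+1}\|_{\mathcal U}\le C(1+R^2\sqrt T)\le C$.

\medskip\noindent$\bullet$ (Step B: The particles) Since $\|u^n(t)-u_0\|_{H^s}\le R\sqrt T\le1$, Lemma \ref{L:flow} applies to $(\rho^{n+1},\rho^{n+1}u^n)$ with $\Theta\le C$. By Lemma \ref{L:comp}, $m^n$ takes its values in $\mk_N$. So $c=\nu(m^n)-3\rho^{n+1}$ satisfies $\int_0^T\|c\|_{H^s}\,dt\le CRT\le C$. Thus Lemma \ref{L:trans} applies with $l=1$ and $\Lambda\le C$. We have
\begin{equation}\label{duh}
f^{n+1}(t)=S(t,0)f_0+\int_0^tS(t,\tau)(\nu M)(m^n(\tau))\,d\tau\ge0.
\end{equation}
Using \eqref{max1} with $q=5+\ell_s$, we find that $f^{n+1}\in C([0,T];H^s_5)$ and
\begin{equation}\label{fbound}
\|f^{n+1}(t)\|_{s,5}\le C(N+RT)\le C.
\end{equation}

\medskip\noindent$\bullet$ (Step C: The moments) By Steps A and B, we can fix $R=R(N)$ so that the first two bounds in \eqref{ind} hold for $n+1$. The kinetic equation and \eqref{fbound} give $\|\pa_tf^{n+1}\|_{1,4}\le CR$. Hence $\|m^{n+1}(t)-m[f_0]\|_{H^1}\le CRT$. By \eqref{interp}, $\|m^{n+1}(t)-m[f_0]\|_{L^\infty}\le C\sqrt{RT}$, which is at most $d_N$ for small $T$.
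\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S4}

\subsection{Cauchy estimates}
Set
\[
\mathcal E^n:=\sup_{t\le T}\big(\|u^n-u^{n-1}\|_{H^1}^2+\|f^n-f^{n-1}\|_{0,4}^2\big)+\int_0^T\|u^n-u^{n-1}\|_{H^2}^2\,dt.
\]

\begin{lemma}\label{L:cauchy}
There is $C=C(N)$ such that, for $n\ge1$,
\[
\sup_{t\le T}\|\rho^{n+1}-\rho^n\|_{H^1}^2+\mathcal E^{n+1}\le CT\mathcal E^n.
\]
\end{lemma}

\begin{proof}
Write $(\hat\rho,\hat u,\hat f)=(\rho^{n+1}-\rho^n,u^{n+1}-u^n,f^{n+1}-f^n)$. From
\[
\pa_t\hat\rho+\nabla\cdot(\hat\rho u^n)=-\nabla\cdot(\rho^n(u^n-u^{n-1}))
\]
we get $\frac d{dt}\|\hat\rho\|_{H^1}\le C\|\hat\rho\|_{H^1}+C\|u^n-u^{n-1}\|_{H^2}$. This proves the bound on $\hat\rho$. Next,
\[
\pa_t\hat u-\frac\mu{\rho^{n+1}}\Delta\hat u=\Big(\frac\mu{\rho^{n+1}}-\frac\mu{\rho^n}\Big)\Delta u^n+G^n-G^{n-1}.
\]
By \eqref{interp} and Proposition \ref{P:unif}, the $L^2$ norm of the right side is at most
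\begin{equation}\label{src}
C\big(\|\hat\rho\|_{H^1}+\|u^n-u^{n-1}\|_{H^1}+\|m^n-m^{n-1}\|_{L^2}\big)\le C\sqrt{\mathcal E^n}.
\end{equation}
Testing with $\hat u-\Delta\hat u$ gives the bound on $\hat u$. Finally, $\hat f$ solves the third equation of \eqref{iter} with zero data and right side
\[
(\nu M)(m^n)-(\nu M)(m^{n-1})-(\nu(m^n)-\nu(m^{n-1}))f^n-\nabla_v\cdot\big((\hat\rho(u^n-v)+\rho^n(u^n-u^{n-1}))f^n\big).
\]
By \eqref{max2} with $i=0$, \eqref{interp} and $\|f^n\|_{2,5}\le C$, the $H^0_4$ norm of this expression is also bounded by \eqref{src}. Estimate \eqref{tr0}, which loses no weight, gives $\|\hat f\|_{0,4}\le CT\sqrt{\mathcal E^n}$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}\

\medskip\noindent$\bullet$ (Existence) Decrease $T$ so that $CT\le1/4$ in Lemma \ref{L:cauchy}. Then $(f^n,\rho^n,u^n)$ converges in $C([0,T];H^0_4\times H^1\times H^1)$. The limit inherits the bounds of Proposition \ref{P:unif}, and it solves \eqref{sys} by \eqref{max2}. Since $u\in L^2H^{s+2}$ and $\pa_tu\in L^2H^s$, $u$ is continuous in $H^{s+1}$. The same holds for $\rho$, which solves a continuity equation with velocity in $L^1H^{s+2}$.

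For any regular solution, the equations give $\pa_t\rho,\pa_tu\in L^2H^s$. So Lemmas \ref{L:flow} and \ref{L:trans} apply on every compact interval of existence. Duhamel's formula then shows that $f$ is continuous in $H^s_q$ whenever $f_0\in H^s_{q+\ell_s}$. This argument also applies to the limit just constructed, with $q=5$.

\medskip\noindent$\bullet$ (Uniqueness) The proof of Lemma \ref{L:cauchy} uses only bounds that every regular solution has on a compact time interval. Applied to the difference of two solutions, it gives $\mathcal E\le CT'\mathcal E$ on any interval of length $T'\le1$ at whose left endpoint they agree. Finitely many such steps prove uniqueness.

\medskip\noindent$\bullet$ (Continuation) Under \eqref{crit}, estimate \eqref{parab} bounds $\|u\|_{\mathcal U}$ up to $T_*$. Thus $\Theta$, $\Lambda$, $\int\|c\|_{H^s}\,dt$ and $\int\|(\nu M)(m[f])\|_{s,5+\ell_s}\,dt$ are finite on $[0,T_*)$. In particular, $\|f\|_{s,5}$ is bounded there.

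Restart the iteration at a time $t_1<T_*$. The additional weight on the datum was used only to derive \eqref{fbound}. To recover this bound, extend $(\rho^{n+1},u^n,m^n)$ to $[0,t_1]$ by $(\rho,u,m[f])$. Then \eqref{duh} still holds from time $0$, with the original datum $f_0$. It gives \eqref{fbound} on $[t_1,t_1+T]$, with a constant independent of $t_1$ and $R$. The rest of the construction is unchanged. The lifespan is therefore independent of $t_1$, and we take $t_1$ close to $T_*$.\qed

\section{Proof of Theorem \ref{T2}}\label{S5}

\subsection{The rescaled system}
If $U\in H^{s+1}$ and $r>0$, the substitution $v=U(x)+rw$ and its inverse preserve $H^s_q$. Indeed, $\nabla^iU\in L^\infty$ for $i\le s-1$, and the one term containing $\nabla^sU$ is controlled by \eqref{interp}. Since $q_s\ge5+\ell_s$, Theorem \ref{T1} gives a local solution. The equation for $U$ in \eqref{resc} is symmetric hyperbolic. It has a unique local solution, continuous in $H^{s+1}$, which persists as long as $(\rho,u)$ exists and $\|U\|_{H^{s+1}}$ stays bounded \cite{K,Maj}. Let $[0,T_*)$ be the maximal common interval of existence.

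Set
\[
a:=\rho-1,\qquad m:=m[g],\qquad Aw:=aw+(w\cdot\nabla)U,\qquad B:=(U+rw,-Aw).
\]
Along the characteristics of \eqref{sys} we have $(v-U)'=-\rho(v-U)-((v-U)\cdot\nabla)U$, and hence $w'=-Aw$. The map $f\mapsto\mm(f)$ commutes with the rescaling, and
\begin{equation}\label{macro}
\rho_f=\rho_g,\qquad u_f=U+ru_g,\qquad T_f=r^2T_g.
\end{equation}
Consequently, with $z=(x,w)$,
\begin{equation}\label{geq}
\pa_tg+B\cdot\nabla_zg-3ag=\nu(m)(M(m)-g),\qquad\nabla_z\cdot B=-3a.
\end{equation}
With $\kappa:=p'(1)$, the other equations become
\begin{equation}\label{fluid}
\begin{aligned}
\pa_ta+\nabla\cdot u&=R_1:=-\nabla\cdot(au),\\
\pa_tu+\kappa\nabla a-\mu\Delta u+\rho_g(u-U)&=R_2:=-u\cdot\nabla u+\Big(\kappa-\frac{p'(\rho)}\rho\Big)\nabla a-\frac{\mu a}\rho\Delta u+rj_g,\\
\pa_tU+U-u&=R_3:=-U\cdot\nabla U+a(u-U).
\end{aligned}
\end{equation}

Let $\fX(t):=\|(a,u,U)(t)\|_{H^{s+1}}$. We assume that, on some interval $[0,T]\subset[0,T_*)$,
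\begin{equation}\label{boot}
\fX(t)\le\e^{1/2}e^{-\lambda t},\qquad\|m(t)-m(0)\|_{H^{s-1}\cap L^\infty}\le d_N,\qquad\|m(t)\|_{H^s}\le Ke^{\delta t},
\end{equation}
where $\delta:=\lambda/(8s+4)$. The constants are chosen in the order $\lambda$, $K$, $\e_0$. In this section and in Appendix \ref{AppB}, $C$ depends only on $N$, while $C_K$ may also depend on $K$. Neither depends on $T$, $\sigma$ or $\e$. We always take $\e_0$ small in terms of $N$ and $K$.

By Lemma \ref{L:comp} and \eqref{boot}, $m$ takes its values in $\mk_N$, and $\|m\|_{H^{s-1}}\le C$. Let $\nu_0>0$ and $\nu_1$ be the minimum and maximum of $\nu$ on $\mk_N$.

\subsection{A priori estimates}
We begin with the fluid. The proof of the next lemma is given in Appendix \ref{AppB}.

\begin{lemma}\label{L:fluid}
There is $\lambda=\lambda(N)\in(0,\min\{1,\nu_0\}/8]$ such that \eqref{boot} implies
\[
\fX(t)+r(t)\le C_K\e e^{-\lambda t}\qquad\text{on }[0,T].
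\]
\end{lemma}

This fixes $\lambda$ and $\delta$. The next estimate is uniform in time and in $\sigma$.

\begin{lemma}\label{L:flow2}
Under \eqref{boot}, the flow of $B$ satisfies $|\nabla_zZ(t;\tau,z)|\le C\la w\ra^4$ for all $t,\tau\in[0,T]$.
\end{lemma}

\begin{proof}
Since $s+1\ge4$, we have $\|A\|_{W^{1,\infty}}+\|\nabla U\|_{L^\infty}\le C\fX$. Also $\int_0^T(\fX+r)\,dt\le C$. Put $W=\la w\ra$. Along the whole trajectory through $z$, the weight $\la w(t)\ra$ is comparable to $W$. Let $t_*=\max\{0,\log(\sigma W)\}$.

Suppose first that $t,\tau\ge t_*$. A tangent vector $(\hat x,\hat w)$ satisfies
\[
\hat x'=(\hat x\cdot\nabla)U+r\hat w,\qquad\hat w'=-A\hat w-((\hat x\cdot\nabla)A)w.
\]
So the logarithmic derivative of $|\hat x|+|\hat w|/W$ is at most $C\fX+rW$ in absolute value. Since $\int_{t_*}^\infty rW\,dt\le1$, we get $|\nabla_zZ|\le CW$.

Suppose next that $t_*>0$ and $t,\tau\le t_*$. In this range $1/W\le r\le1$, $e^{|t-\tau|}\le W$ and $\la U+rw\ra\le CW$. By \eqref{fluid}, $\|\pa_t(\rho,u)\|_{L^\infty}\le C(\fX+r)$. Hence Lemma \ref{L:flow} applies with $\Theta\le C$, and the derivative of the flow in the variables $(x,v)$ is at most $CW^2$. The map $(x,w)\mapsto(x,U+rw)$ has derivative at most $C$, and its inverse has derivative at most $CW$. Thus $|\nabla_zZ|\le CW^3$.

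In the remaining case we compose the two bounds at time $t_*$.
\end{proof}

\begin{lemma}\label{L:low}
Under \eqref{boot}, we have on $[0,T]$
\begin{align}
(\fX+r)(1+\|g\|_{s,5})+\|\pa_tm\|_{H^{s-1}}&\le C_K\e e^{-3\lambda t/4},\label{small}\\
\|g-M(m)\|_{s-1,4}&\le Ce^{-3\lambda t/4}.\label{relax}
\end{align}
\end{lemma}

\begin{proof}
The coefficients of $B$ are bounded in $H^s$ by $C(\fX+r)$. The function $c=\nu(m)-3a$ satisfies $c\ge-C\fX$ and $\int_0^t\|c\|_{H^s}\,d\tau\le C_Ke^{\delta t}$. By Lemma \ref{L:flow2}, we may apply Lemma \ref{L:trans} on $[0,t]$ with $l=4$ and $\Lambda\le C$. Note that then $5+\ell=q_s$. Duhamel's formula for \eqref{geq} and \eqref{max1} give
\[
\|g(t)\|_{s,5}\le C_Ke^{2s\delta t}\Big(N+\int_0^t\|(\nu M)(m)\|_{s,q_s}\,d\tau\Big)\le C_Ke^{(2s+1)\delta t}=C_Ke^{\lambda t/4}.
\]
Together with Lemma \ref{L:fluid}, this bounds the first term in \eqref{small}. By \eqref{prod}, the function $E:=3ag-B\cdot\nabla_zg$ satisfies
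\[
\|E\|_{s-1,4}\le C(\fX+r)\|g\|_{s,5}\le C_K\e e^{-3\lambda t/4}.
\]
The collision term has zero moments, so $\pa_tm=m[E]$. This proves \eqref{small}.

Next, $g-M(m)$ solves
\[
(\pa_t+\nu(m))(g-M(m))=E-DM(m)\pa_tm.
\]
The right side is bounded in $H^{s-1}_4$ by $C_K\e e^{-3\lambda t/4}\le e^{-3\lambda t/4}$, and the initial value is bounded by $C$. Since $\|\nu(m)\|_{H^{s-1}}\le C$ and $s-1\ge2$, the chain rule gives
\[
\Big\|\exp\Big(-\int_\tau^t\nu(m)\,dt'\Big)\Big\|_{H^{s-1}}\le C(1+t-\tau)^{s-1}e^{-\nu_0(t-\tau)}\le Ce^{-\lambda(t-\tau)}.
\]
Integrating the equation in time and using \eqref{prod}, we obtain \eqref{relax}.
\end{proof}

The identity $\pa_tm=m[E]$ loses a derivative, so it cannot control $\|m\|_{H^s}$. At this order we use Lemma \ref{L:proj}.

\begin{lemma}\label{L:top}
There is $C_*=C_*(N)$, independent of $K$, such that \eqref{boot} implies $\|m(t)\|_{H^s}\le C_*e^{\delta t}$ on $[0,T]$.
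\end{lemma}

\begin{proof}
Let $C_0=C_0(\mk_N)$ be as in Lemma \ref{L:proj}, and set
\[
\eta:=\min\Big\{1,\frac\delta{\nu_1C_0}\Big\},\qquad\Omega:=M(m(t,x))+\eta\la w\ra^{-8},\qquad Y^2:=1+\sum_{|\beta|=s}\iint\frac{|\pa^\beta g|^2}\Omega\,dxdw.
\]
The number $\eta$ depends only on $N$. Hence $C^{-1}\la w\ra^8\le\Omega^{-1}\le C\la w\ra^8$, $Y(0)\le C$ and $\|m\|_{H^s}\le CY$.

For $|\beta|=s$, the function $h=\pa^\beta g$ satisfies $Ph=DM(m)\pa^\beta m$. Therefore
\[
\pa_th+B\cdot\nabla_zh=\nu(m)(Ph-h)+\mathsf I_1+\mathsf I_2+\mathsf I_3,
\]
where
\begin{gather*}
\mathsf I_1=\nu(m)\big(\pa^\beta M(m)-DM(m)\pa^\beta m\big),\qquad\mathsf I_2=[\pa^\beta,\nu(m)](M(m)-g),\\
\mathsf I_3=3\pa^\beta(ag)-[\pa^\beta,B\cdot\nabla_z]g.
\end{gather*}
By \eqref{max3}, $\|\mathsf I_1\|_{0,4}\le CY^{1/2}$. By \eqref{comm}, \eqref{max1} and Lemma \ref{L:low},
\begin{align*}
\|\mathsf I_2\|_{0,4}&\le C\|\nu(m)\|_{H^s}\|g-M(m)\|_{s-1,4}\le Ce^{-3\lambda t/4}Y,\\
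\|\mathsf I_3\|_{0,4}&\le C\fX\|g\|_{s,5}\le C_K\e e^{-3\lambda t/4}.
\end{align*}
For the weight we have
\[
(\pa_t+B\cdot\nabla_z)\Omega=DM(m)\big(\pa_tm+(U+rw)\cdot\nabla m\big)-Aw\cdot\nabla_w\Omega.
\]
Since $s\ge3$, $\|\nabla m\|_{L^\infty}\le C\|g\|_{s,5}$. The Gaussian decay of $M$ and its derivatives, together with \eqref{small}, then gives
\[
|\nabla_z\cdot B|+\frac{|(\pa_t+B\cdot\nabla_z)\Omega|}\Omega\le C\big(\|\pa_tm\|_{L^\infty}+(\fX+r)(1+\|\nabla m\|_{L^\infty})\big)\le C_K\e e^{-3\lambda t/4}.
\]
We now multiply the equation for $h$ by $2h/\Omega$ and integrate. This is justified along characteristics, since $B$ is $C^1$ in $z$ and both $h$ and the right side belong to $L^\infty(0,T;H^0_4)$. We apply Lemma \ref{L:proj} at each $(t,x)$ and take $C_K\e\le1$. Since $Y\ge1$, we find
\[
\frac d{dt}Y^2\le\delta Y^2+CY^{3/2}+Ce^{-3\lambda t/4}Y^2\le\big(2\delta+Ce^{-3\lambda t/4}\big)Y^2+C.
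\]
Gr\"onwall's lemma gives $Y\le Ce^{\delta t}$, with $C$ independent of $K$.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}\

\medskip\noindent$\bullet$ (Global existence) Enlarge $C_*$ so that $\|m[g_0]\|_{H^s}\le C_*$ for all admissible $g_0$, and set $K=2C_*$. The inequalities in \eqref{boot} are strict at $t=0$. Their left sides are continuous in time, since $m$ is a polynomial in $m[f]$, $U$ and $1/r$. If \eqref{boot} holds on $[0,T]$, then Lemmas \ref{L:fluid}, \ref{L:low} and \ref{L:top} give
\[
\fX(t)\le C_K\e e^{-\lambda t},\qquad\|m(t)-m(0)\|_{H^{s-1}\cap L^\infty}\le C_K\e,\qquad\|m(t)\|_{H^s}\le\tfrac12Ke^{\delta t}.
\]
For small $\e_0$, these strictly improve \eqref{boot}. Hence \eqref{boot} holds on $[0,T_*)$.

If $T_*$ were finite, then by \eqref{macro} $m[f]$ would be bounded in $H^s$ and would stay in a compact subset of $\mo$. Theorem \ref{T1} and the bound on $\fX$ would extend $(f,\rho,u,U)$ beyond $T_*$. Thus $T_*=\infty$. Uniqueness follows from Theorem \ref{T1}.

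\medskip\noindent$\bullet$ (Large-time behavior) Take $\lambda_0=3\lambda/4$. The function $m$ takes its values in $\mk_N$ and is bounded in $H^{s-1}$. So \eqref{macro} and Lemma \ref{L:fluid} give \eqref{res1} and \eqref{res2}. By \eqref{small}, $m(t)$ has a limit $m_\infty$, and $\|m(t)-m_\infty\|_{H^{s-1}}\le C\e e^{-\lambda_0t}$. Combining this with \eqref{max2} and \eqref{relax} proves \eqref{res3}.\qed

\section{Proof of Theorem \ref{T3}}\label{S6}

\noindent$\bullet$ (Step A: The homogeneous solution) Put $\bar g_0:=F(u_F+\cdot)$, and define
\begin{gather*}
\bar U:=e^{-(1+\rho_F)t}u_F,\qquad\bar u:=-\rho_F\bar U,\\
\bar g(t):=\mm(\bar g_0)+e^{-\nu(\rho_F)t}(\bar g_0-\mm(\bar g_0)),\qquad\bar f(t,v):=e^{3t}\bar g(t,e^t(v-\bar U)).
\end{gather*}
The moments of $\bar g$ are constant, and $j_{\bar g}=0$. Hence \eqref{geq} and \eqref{fluid} hold with $a=0$ and $\sigma=1$. That is, $(\bar f,1,\bar u)$ solves \eqref{sys} with data $(F,1,\bar u_0)$.

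Choose $N$ with $\sup_{t\ge0}\|\bar g(t)\|_{s,q_s}\le N/2$ and $\rho_F\ge2/N$. Then choose $t_0$ with
\[
e^{-t_0}+|\bar u(t_0)|+|\bar U(t_0)|\le\e_0(N)/2.
\]
In the rest of this section, constants may depend on $F$ and $t_0$.

\medskip\noindent$\bullet$ (Step B: Stability on $[0,t_0]$) For small $\e_F$, Theorem \ref{T1} gives a local solution for which
\[
d(t):=\|f-\bar f\|_{s,q_s}+\|(a,\tilde u)\|_{H^{s+1}},\qquad a=\rho-1,\quad\tilde u=u-\bar u,
\]
is continuous. Consider an interval $[0,T]\subset[0,t_0]$ on which $d\le d_*$. We take $d_*$ so small that $\rho\ge1/2$ and that $m[f]$, $m[\bar f]$ stay in a fixed compact convex subset of $\mo$. The difference $h=f-\bar f$ satisfies
\begin{multline*}
\pa_th+v\cdot\nabla h+\nabla_v\cdot(\rho(u-v)h)+\nu(\rho_f)h\\
=(\nu M)(m[f])-(\nu M)(m[\bar f])-(\nu(\rho_f)-\nu(\rho_F))\bar f-\nabla_v\cdot\big((\rho u-\bar u-av)\bar f\big).
\end{multline*}
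Since $\bar f$ is bounded in $H^{s+1}_{q_s'+1}$ on $[0,t_0]$, \eqref{prod} and \eqref{max2} bound the right side in $H^s_{q_s'}$ by $Cd$. The fluid equations bound $\pa_t(\rho,u)$ in $L^\infty$. Lemmas \ref{L:flow} and \ref{L:trans} with $l=1$ therefore give
\[
\|h(t)\|_{s,q_s}\le C\e_F+C\int_0^td(\tau)\,d\tau.
\]
For the fluid we have
\[
\pa_ta+\nabla\cdot\tilde u=-u\cdot\nabla a-a\nabla\cdot\tilde u,\qquad\|\pa_t\tilde u+\kappa\nabla a-\mu\Delta\tilde u\|_{H^s}\le Cd\,(1+\|\nabla\tilde u\|_{H^{s+1}}).
\]
Using \eqref{comm} and Young's inequality, and decreasing $d_*$ if necessary, we obtain
\[
\frac d{dt}\big(\kappa\|a\|_{H^{s+1}}^2+\|\tilde u\|_{H^{s+1}}^2\big)+\mu\|\nabla\tilde u\|_{H^{s+1}}^2\le Cd^2.
\]
Thus $d(t)^2\le C\e_F^2+C\int_0^td^2\,d\tau$, and so $d\le C\e_F$. If $C\e_F<d_*$, continuity and the continuation criterion of Theorem \ref{T1} show that the solution exists on $[0,t_0]$, with $d(t_0)\le C\e_F$.

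\medskip\noindent$\bullet$ (Step C: Conclusion) Set $\sigma=e^{-t_0}$, $U_0=\bar U(t_0)$ and $g_0(x,w)=\sigma^3f(t_0,x,U_0+\sigma w)$. Then $\|g_0-\bar g(t_0)\|_{s,q_s}\le C\e_F$. For small $\e_F$, conditions (i) and (ii) of Theorem \ref{T2} hold at time $t_0$, and \eqref{norm} holds by conservation. Theorem \ref{T2} completes the proof.\qed

\appendix

\section{Proof of Lemma \ref{L:trans}}\label{AppA}

We have $|V'|\le C\|b\|_{L^\infty}\la V\ra$ and $|\nabla_z\cdot B|\le C\|b\|_{H^3}$. Hence $\la V\ra/\la v\ra$ and the Jacobian of $Z$ are bounded above and below in terms of $\Lambda$. Moreover, $\exp(-\int_\tau^tc)\le e^\Lambda$ along characteristics. This proves \eqref{tr0}.

For \eqref{tr1}, let $h(t)=S(t,\tau)h_\tau$ with $h_\tau\in C_c^\infty$, and assume for the moment that $h\in L^\infty(\tau,T;H^s)$. For $1\le k\le s$, the $k$-linear form $H=D_z^kh$ satisfies
\[
(\pa_t+B\cdot\nabla_z+c)H[e_1,\dots,e_k]+\sum_{i=1}^kH[e_1,\dots,DB\,e_i,\dots,e_k]=\mathcal R_k[e_1,\dots,e_k],
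\]
where
\[
|\mathcal R_k|\le C\la v\ra\sum_{j=2}^k\big(|\nabla^jb|+|\nabla^{j-1}b|\big)|D_z^{k+1-j}h|+C\sum_{j=1}^k|\nabla^jc|\,|D_z^{k-j}h|.
\]
Each product has one of two forms. Either a coefficient in $H^1_x$ multiplies a derivative of $h$ of order $k-1$, or a coefficient in $L^2_x$ multiplies a derivative of order at most $k-2$. We apply the corresponding inequality in \eqref{interp}, and then the Cauchy--Schwarz inequality in $v$. Placing all the additional weight on the factor of lower order, we get
\begin{equation}\label{Rk}
\|\mathcal R_k\|_{0,q+kl}\le C\big(\|b\|_{H^{s_*}}+\|c\|_{H^s}\big)\|h\|_{k,q}^{1/2}\|h\|_{k-1,q+2kl+2}^{1/2}.
\end{equation}
In particular $\mathcal R_k\in L^1_tL^2_z$. Since $B\in L^1_tC^1_{\rm loc}$, the equation for $H$ can be integrated along characteristics. The terms containing $DB$ cancel when $H$ is evaluated on vectors transported by $DZ$. Thus
\[
|H(t,z)|\le C\la v\ra^{kl}\Big(|H(\tau,Z(\tau;t,z))|+\int_\tau^t|\mathcal R_k(t',Z(t';t,z))|\,dt'\Big).
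\]
Let $Y_k(q)=\sup_{\tau\le t\le T}\|h(t)\|_{k,q}$, which is finite because $h$ has compact support. Let $\mathcal A=1+\int_0^T\|c\|_{H^s}\,dt$. Changing variables and using \eqref{Rk}, we obtain
\[
Y_k(q)\le Y_{k-1}(q)+C\|h_\tau\|_{k,q+kl}+C\mathcal A\,Y_k(q)^{1/2}\,Y_{k-1}(q+2kl+2)^{1/2}.
\]
By Young's inequality,
\[
Y_k(q)\le C\|h_\tau\|_{k,q+kl}+C\mathcal A^2\,Y_{k-1}(q+2kl+2).
\]
Since $\sum_{k=1}^s(2kl+2)=\ell$, iteration and \eqref{tr0} give \eqref{tr1}.

To justify the assumption $h\in L^\infty H^s$, mollify $b$ and $c$ in $x$. The corresponding solutions are smooth in $z$ and are supported in a fixed compact set. On this set the derivatives of the flows are uniformly bounded, because $b\in L^1C^1$. The computation above, with $l=0$ and constants depending on the support, bounds these solutions uniformly in $L^\infty H^s$. Their weak limit is $h$.

Finally, the formula for $H$ along characteristics shows that $H$ is continuous in time with values in $L^2$. The density of $C_c^\infty$ in $H^s_{q+\ell}$ extends both \eqref{tr1} and the continuity to general data.\qed

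\section{Proof of Lemma \ref{L:fluid}}\label{AppB}

Put $\fX_0:=\|(a,u,U)\|_{L^2}$ and $\omega:=\fX^2+r$. Recall that $C^{-1}\le\rho_g\le C$ and $\|m\|_{H^2}\le C$. The constants $c_0,c_1$ below depend only on $N$; in particular, they do not depend on $\lambda$ or $K$.

\medskip\noindent$\bullet$ (Step A: Zeroth-order estimates) In \eqref{fluid} we have $\|R_i\|_{L^2}\le C\omega$. From $\pa_t\rho_g=-\nabla\cdot(\rho_gU+rj_g)$ we get
\[
\int|\pa_t\rho_g|\,|U|^2\,dx\le C(\fX+r)\|U\|_{L^\infty}\|U\|_{L^2}\le C\omega\fX_0.
\]
Testing \eqref{fluid} with $(\kappa a,u,\rho_gU)$ therefore gives
\begin{equation}\label{B1}
\frac12\frac d{dt}\int(\kappa a^2+|u|^2+\rho_g|U|^2)\,dx+\mu\|\nabla u\|_{L^2}^2+\int\rho_g|u-U|^2\,dx\le C\omega\fX_0.
\end{equation}
By \eqref{norm}, $\int a\,dx=0$ and $\int(\rho u+\rho_gU+rj_g)\,dx=0$. So the mean $u_c=\int u\,dx$ satisfies
\[
\Big(1+\int\rho_g\,dx\Big)u_c=\int\big(\rho_g(u-U)-\rho_g(u-u_c)-au-rj_g\big)\,dx.
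\]
Poincar\'e's inequality then yields
\begin{equation}\label{B2}
\|(u,U)\|_{L^2}\le C\big(\|\nabla u\|_{L^2}+\|u-U\|_{L^2}+\omega\big).
\end{equation}
Let $\phi$ be the solution of $-\Delta\phi=a$ with zero mean. Then $\|\nabla\phi\|_{H^1}\le C\|a\|_{L^2}$ and $\|\nabla\pa_t\phi\|_{L^2}\le\|u\|_{L^2}+C\omega$. Testing the second equation of \eqref{fluid} with $\nabla\phi$ and using \eqref{B2}, we obtain
\begin{equation}\label{B3}
\frac d{dt}\int u\cdot\nabla\phi\,dx+\frac\kappa2\|a\|_{L^2}^2\le C\big(\|\nabla u\|_{L^2}^2+\|u-U\|_{L^2}^2+\omega^2\big).
\end{equation}
We add a small multiple of \eqref{B3} to \eqref{B1} and use \eqref{B2} again. This gives a functional $E_0$, comparable to $\fX_0^2$, such that
\begin{equation}\label{B4}
E_0'+c_0E_0\le C\omega^2.
\end{equation}

\medskip\noindent$\bullet$ (Step B: Higher-order estimates) Set
\[
\mathcal D:=\fX+\|u\|_{H^{s+2}},\qquad\mathcal H:=\|m\|_{H^s}\big(\|(u,U)\|_{H^s}+r\big).
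\]
By \eqref{prod}, $\|R_1\|_{H^s}\le C\fX^2$ and $\|R_2-\rho_g(u-U)\|_{H^s}\le C(\fX\mathcal D+\mathcal H)$. By \eqref{comm} and integration by parts in the transport terms,
\[
|(R_1,a)_{H^{s+1}}|+|(R_3,U)_{H^{s+1}}|\le C\fX^2\mathcal D.
\]
As usual, these pairings are justified by mollification. It follows that
\begin{align*}
\frac12\frac d{dt}\big(\kappa\|a\|_{H^{s+1}}^2+\|u\|_{H^{s+1}}^2\big)+\mu\|\nabla u\|_{H^{s+1}}^2&\le C(\fX\mathcal D+\mathcal H)\mathcal D,\\
\frac d{dt}(u,\nabla a)_{H^s}+\frac\kappa2\|\nabla a\|_{H^s}^2&\le C\|\nabla u\|_{H^{s+1}}^2+C(\fX\mathcal D+\mathcal H)\mathcal D,\\
\frac d{dt}\|U\|_{H^{s+1}}^2+\|U\|_{H^{s+1}}^2&\le C\|\nabla u\|_{H^{s+1}}^2+C\fX_0^2+C\fX\mathcal D^2.
\end{align*}
We add small multiples of the last two inequalities to the first and use $\int a\,dx=0$. This gives a functional $E_1$, comparable to $\fX^2$, with
\[
E_1'+C^{-1}\mathcal D^2\le C\fX\mathcal D^2+C\mathcal H^2+C\fX_0^2.
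\]
Interpolation gives $\|(u,U)\|_{H^s}\le C\fX^{s/(s+1)}\fX_0^{1/(s+1)}$. Hence, for every $\theta>0$,
\[
\mathcal H^2\le\theta\fX^2+C_\theta\|m\|_{H^s}^{2s+2}\fX_0^2+2r^2\|m\|_{H^s}^2.
\]
Taking $\theta$ and $\e_0$ small, we arrive at
\begin{equation}\label{B5}
E_1'+c_1E_1\le C(1+\|m\|_{H^s})^{2s+2}(\fX_0^2+r^2).
\end{equation}

\medskip\noindent$\bullet$ (Step C: Choice of $\lambda$) Let $\lambda:=\min\{1,\nu_0,c_0,c_1\}/8$. By \eqref{boot} and $\sigma\le\e$, we have $\omega\le2\e e^{-2\lambda t}$. So \eqref{B4} gives $\fX_0^2+r^2\le C\e^2e^{-4\lambda t}$. Since $(2s+2)\delta\le\lambda$, the right side of \eqref{B5} is at most $C_K\e^2e^{-3\lambda t}$. Therefore $\fX^2\le C_K\e^2e^{-3\lambda t}$, which proves the lemma.\qed

\end{document}
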